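\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\k}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}
\title[Thompson's criterion for Lie algebras]{On Thompson's solvability criterion for Lie algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional Lie algebra over an arbitrary field $\k$. We show that $L$ is solvable as soon as every pair of its elements generates a solvable subalgebra. This is the analogue of a theorem of Thompson on finite groups, and it proves a conjecture of Bowman, Towers and Varea; it was known for infinite fields of characteristic other than $2$ and $3$. More precisely, we show that the nilpotent length of $L$ is attained on a $2$-generated subalgebra. No classification of simple Lie algebras is used.
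\end{abstract}
\maketitle

\section{Introduction}
Thompson's criterion says that a finite group is solvable provided that all of its $2$-generated subgroups are. It first appeared as a consequence of the classification of the minimal simple groups \cite{Tho68}, and Flavell \cite{Fla95} later found a direct proof. One may ask for the same criterion for a finite-dimensional Lie algebra $L$ over a field $\k$. In characteristic $0$ it follows from the structure theory. Grunewald, Kunyavski\u\i, Nikolova and Plotkin \cite{GKNP03} proved it for infinite fields of characteristic $p>5$, and Guralnick, Kunyavski\u\i, Plotkin and Shalev \cite[\S2]{GKPS06} did so for infinite fields of characteristic $p>3$. The general case is equivalent to the following conjecture of Bowman, Towers and Varea \cite[\S2]{BTV07}:
\[\tag{$\star$}\text{every simple minimal non-solvable Lie algebra is $2$-generated.}\]
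They proved ($\star$) over any field under the stronger assumption that every proper subalgebra is triangulable on $L$.

The proof in \cite{GKPS06} passes to the algebraic closure by Zariski density, and then quotes Schue's theorem that a minimal non-solvable Lie algebra is $\mathfrak{sl}_2$ modulo its radical. The first step is lost when $\k$ is finite, and the second needs $p>3$. Nor can one deduce ($\star$) from a generation theorem for all simple Lie algebras: Cantor, Jezernik and Zozaya \cite{CJZ25} have shown that $\mathfrak{psl}_3$ in characteristic $3$ and $\mathfrak{psl}_4$ in characteristic $2$ are not $2$-generated. A further difficulty is that Lie's theorem fails in characteristic $p$, so that the solvable subalgebras themselves can have any nilpotent length.

Theorem \ref{thm:thompson} establishes Thompson's criterion, and hence ($\star$), over every field. Theorem \ref{thm:length} refines it by showing that $L$ always has a $2$-generated subalgebra with the same nilpotent length as $L$. For finite solvable groups the corresponding fact goes back to the work of Carter, Fischer and Hawkes \cite{CFH68} on extreme groups. Towers \cite{Tow16} has carried part of their theory over to solvable Lie algebras, under additional hypotheses in characteristic $p$. We also obtain Thompson's criterion for finite Lie rings; see Corollary \ref{cor:main}.

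Let us say something about the method. The plan is borrowed from group theory, where one can study a solvable subgroup of greatest Fitting height and then apply the Baer--Suzuki theorem, as is done by Flavell, Guest and Guralnick \cite{FGG10}. For this plan to succeed with only two generators, we need a subalgebra $M$ of greatest height which stays $2$-generated when a piece of $L$ is adjoined to it. The Fitting decomposition makes room for this. If $\ad a$ acts nilpotently on $y$ and invertibly on a subspace containing $w$, then both $y$ and $w$ lie in the subalgebra generated by $a$ and $y+w$. If, in addition, $a$ is a sum of brackets in $\la y,a\ra$, then the simple $\la y,a\ra$-modules on which $a$ is invertible have dimension at least $2$, so that the single vector $w$ can do the work of two. We use one of these two places to generate $M$ and keep the other free. The resulting generating sets are called \emph{frames}. Theorem \ref{thm:adjoin} shows how to enlarge a frame, Theorem \ref{thm:frames} shows that frames reach the full height of any solvable Lie algebra, and Theorem \ref{thm:nil} is our substitute for the Baer--Suzuki theorem.

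For work on the $2$-generation of particular families of simple Lie algebras, see also \cite{Boi09,CKS26}.

\section{Preliminaries and notation}
Throughout, $L$ is a Lie algebra over a field $\k$, and all Lie algebras and modules are finite-dimensional unless we say otherwise. We write $\la X\ra$ for the subalgebra generated by $X$. A Lie algebra is \emph{$2$-generated} if it has the form $\la a,b\ra$.

\subsection{Fitting decompositions}\label{sec:fitting}
The facts in this subsection are standard; see \cite[Ch.~II]{Jac62}. Let $U$ be an $L$-module and $x\in L$. Then $U=U^0(x)\oplus U^1(x)$, where $x$ acts nilpotently on the first summand and invertibly on the second. This decomposition is compatible with submodules and quotients. The space $L^0(x)$ is a subalgebra which stabilises both summands, and
\begin{equation}\label{eq:fit}L^1(x)\cdot U^0(x)\subseteq U^1(x).\end{equation}
The subalgebra $\la L^1(x)\ra$ is an ideal of $L$, since it is normalised by $L^0(x)$ and by $L^1(x)$.

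A subalgebra $M$ is \emph{nil on $U$} if all its elements act nilpotently on $U$. By Engel's theorem, an ideal of $M$ is nil on $U$ if and only if it annihilates every composition factor of the $M$-module $U$. So adding an element of such an ideal to an element of $M$ does not change the characteristic polynomial on $U$. In particular, if two subalgebras are nil on $U$ and one normalises the other, then their sum is nil on $U$. An ideal of $L$ is nilpotent if and only if it is nil on $L$. If $L\subseteq\gl(U)$, then a subalgebra which is nil on $U$ is also nil on $L$.

Let $Q$ be a nilpotent ideal of $L$. Then $L=L^0(x)$ for every $x\in Q$, so each such $x$ acts nilpotently or invertibly on any indecomposable $L$-module. Hence $U=U^0(Q)\oplus U^1(Q)$ as an $L$-module, where $Q$ is nil on $U^0(Q)$ and is nil on no composition factor of $U^1(Q)$.

\subsection{The lower nilpotent series}
Put $\Gamma_0(L)=L$, and let $\Gamma_{i+1}(L)$ be the last term of the lower central series of $\Gamma_i(L)$. These are ideals of $L$, and $[\Gamma_i(L),\Gamma_{i+1}(L)]=\Gamma_{i+1}(L)$. We have $\Gamma_i(M)\subseteq\Gamma_i(L)$ for any subalgebra $M$, and $\pi(\Gamma_i(L))=\Gamma_i(\pi(L))$ for any homomorphism $\pi$. The \emph{nilpotent length} $n(L)$ is the least $h$ with $\Gamma_h(L)=0$. It is at most $\dim L$ if $L$ is solvable, and is taken to be $\infty$ otherwise. Since $L^1(x)=(\ad x)^mL$ for large $m$, we have
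\begin{equation}\label{eq:down}x\in\Gamma_i(L)\ \Longrightarrow\ L^1(x)\subseteq\Gamma_{i+1}(L).\end{equation}

\begin{lemma}\label{l:minimal}
Let $\pi:L\to\bar L$ be a surjective homomorphism, and let $\bar M$ be a subalgebra of $\bar L$ with $\Gamma_h(\bar M)=0$, where $h\geq1$. If $M$ is minimal among the subalgebras with $\pi(M)=\bar M$, then $\Gamma_h(M)=0$.
\end{lemma}
\begin{proof}
Let $x\in\Gamma_{h-1}(M)$. Then $\pi(M^0(x))=\bar M^0(\pi(x))=\bar M$ by (\ref{eq:down}), and so $M^0(x)=M$. By Engel's theorem, $\Gamma_{h-1}(M)$ is nilpotent.
\end{proof}

\subsection{Frames}
The \emph{head} of a module $V$ is $\hd V=V/\rad V$, and $V$ is \emph{local} if its head is simple. Every module is the sum of its local submodules. A non-zero quotient of a local module is local with the same head.

\begin{defn}
Let $y,a\in L$ and put $C=\la y,a\ra$. A triple $(y,a,W)$ is a \emph{frame} in $L$ if
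\begin{itemize}
\item[(F1)] $a\in L^1(y)$ and $\Gamma_2(C)=0$;
\item[(F2)] $W$ is a $C$-submodule of $L^1(a)$ whose head is multiplicity-free.
\end{itemize}
The subalgebra \emph{generated} by the frame is $\la y,a,W\ra$.
\end{defn}

By (\ref{eq:down}), condition (F1) gives $a\in\Gamma_1(C)$ and then $C\subseteq L^0(a)$. So $L^1(a)$ is indeed a $C$-module. The triple $(y,0,0)$ is always a frame, and the image of a frame under a homomorphism is a frame. Frames can also be lifted.

\begin{lemma}\label{l:lift}
Let $\pi:L\to\bar L$ be a surjective homomorphism, and let $(\bar y,\bar a,\bar W)$ be a frame in $\bar L$ generating $\bar M$.
\begin{enumerate}
\item If $y,a$ are lifts of $\bar y,\bar a$ satisfying \textup{(F1)}, then there is a frame $(y,a,W)$ with $\pi(W)=\bar W$.
\item There is a frame in $L$ with image $(\bar y,\bar a,\bar W)$. If $\Gamma_h(\bar M)=0$ for some $h\geq1$, it may be chosen to generate a subalgebra $M$ with $\Gamma_h(M)=0$.
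\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $L^1(a)$ maps onto $\bar L^1(\bar a)$, we can take $W$ minimal among the $\la y,a\ra$-submodules of $L^1(a)$ with image $\bar W$. Then $W\cap\ker\pi\subseteq\rad W$, so $\hd W\cong\hd\bar W$.

(ii) Let $M$ be a minimal subalgebra with image $\bar M$, and let $C$ be a minimal subalgebra of $M$ with image $\la\bar y,\bar a\ra$. Then $\Gamma_2(C)=0$ by Lemma \ref{l:minimal}. Lift $\bar y$ to $y\in C$ and $\bar a$ to $a\in C^1(y)$, and apply (i) inside $M$. The resulting frame generates $M$, and the last claim follows from Lemma \ref{l:minimal}.
\end{proof}

\begin{defn}
Let $(y,a,W)$ be a frame generating $M$, and let $U$ be an $M$-module. The frame \emph{reaches level $1$ on $U$} if $a$ is not nilpotent on $U$. For $h\geq2$, it \emph{reaches level $h$ on $U$} if $\Gamma_h(M)$ is not nil on $U$.
\end{defn}

Note that $\Gamma_h(M)$ is not nil on $U$ in either case, because $a\in\Gamma_1(M)$.

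\begin{lemma}\label{l:trim}
Suppose that a frame generating $M'$ reaches level $h\geq1$ on $U$, and that $\Gamma_{h+1}(M')$ is nil on $U$. Then there are a frame $(y,a,W)$ in $M'$, generating $M$ say, and an element $x\in\Gamma_h(M)$ such that
\begin{enumerate}
\item $\Gamma_{h+1}(M)=0$, so that $M=M^0(x)$;
\item the $M$-module $U^1(x)$ is non-zero, and $a$ is nilpotent on none of its composition factors.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the image of the given frame in $M'/\Gamma_{h+1}(M')$, and lift it by Lemma \ref{l:lift}(ii) to a frame $(y,a,W)$ satisfying (i). Since $\Gamma_{h+1}(M')$ annihilates the composition factors of $U$, the new frame still reaches level $h$ on $U$. If $h=1$, take $x=a$.

If $h\geq2$, take any $x\in\Gamma_h(M)$ which is not nilpotent on $U$. Suppose $a$ is nilpotent on a composition factor $S$ of $U^1(x)$. Then $\ad a$ is nilpotent on $\gl(S)$, so $W$ acts trivially on $S$. Thus the image of $M$ in $\gl(S)$ is a quotient of $\la y,a\ra$, and $\Gamma_2(M)$ acts trivially by (F1). This is absurd, since $x\in\Gamma_2(M)$ is invertible on $S$.
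\end{proof}

\section{Adjoining a local module to a frame}\label{sec:adjoin}
In this section and the next we assume:
\begin{center}\framebox{$\k$ is finite or algebraically closed.}\end{center}
This is needed only to know that the endomorphism ring of a simple module is commutative.

\begin{theorem}\label{thm:adjoin}
Let $(y,a,W)$ be a frame in $L$ generating $M$. Let $V$ be a local $M$-submodule of $L$ such that $a$ is not nilpotent on $\hd V$, and put $D=\la V\ra$.
\begin{enumerate}
\item The subalgebra $M+D$ is $2$-generated.
\item Suppose further that $D$ is nilpotent, and that there is $x\in M$ with $M\subseteq L^0(x)$ and $V\subseteq L^1(x)$. Then $M+D$ is generated by a frame $(y',a',W')$ with $a'\equiv a\pmod D$.
\end{enumerate}
\end{theorem}

We keep this notation for the rest of the section, and put $C=\la y,a\ra$ and $B=M+D$. Note that $D$ is an ideal of $B$.

\begin{lemma}
Part \textup{(i)} of Theorem \ref{thm:adjoin} holds.
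\end{lemma}
\begin{proof}
The $C$-module $V^1(a)$ has non-zero image in $\hd V$, so it has a local $C$-submodule $X$ which is not contained in the radical of the $M$-module $V$. Then $X$ generates $V$ as an $M$-module, and so $B=\la C,W+X\ra$. By (F2), no simple $C$-module occurs more than twice in $\hd(W+X)$.

Let $T$ be one that does occur. The associative algebra generated by $C$ on $T$ is the algebra of all $d\times d$ matrices over the field $\mathrm{End}_C(T)$, for some $d$. As $a\in[C,C]$ is invertible on $T$, this algebra is not commutative, so $d\geq2$. Hence $T\oplus T$ is a cyclic $C$-module. It follows that $\hd(W+X)$ is cyclic, and therefore $W+X$ is generated as a $C$-module by a single element $w$.

Finally, $y\in L^0(a)$ and $w\in L^1(a)$ are the Fitting components of $y+w$ with respect to $a$. Both therefore lie in $\la a,y+w\ra$, which is thus equal to $B$.
\end{proof}

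The proof of part (ii) is in the spirit of Gasch\"utz's method \cite{Gas55} for lifting generators through a minimal normal subgroup.

\begin{lemma}\label{l:simplecase}
Part \textup{(ii)} of Theorem \ref{thm:adjoin} holds when $V$ is a simple $M$-module with $[V,V]=0$.
\end{lemma}
\begin{proof}
Here $D=V$, $M=B^0(x)$ and $V=B^1(x)$. For $s\in V$ the map $\theta_s=1+\ad s$ is an automorphism of $B$, so $\theta_s(M)$ is a subalgebra complementary to $V$. Every such complement $M'$ arises in this way. Indeed, $M'$ contains an element of $x+V$, which has the form $\theta_s(x)$ because $x$ is invertible on $V$. This element acts nilpotently on $M'\cong M$, so $M'\subseteq B^0(\theta_s(x))=\theta_s(M)$, and equality holds by dimension.

A subalgebra of $B$ mapping onto $B/V$ is either $B$ or a complement, since $V$ is simple. So it is enough to find a frame which has the same image in $B/V$ as $(y,a,W)$ and lies in none of the $\theta_s(M)$. Let $Q=\Gamma_1(C)$, a nilpotent ideal of $C$, and put $V_0=V^0(Q)$.

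Suppose first that $y$ is not invertible on $V_0$. As $V_0$ is a direct summand of the $C$-module $V$, there is $u\in V_0$ with $u\notin[y,V]$. Then $y'=y+u$ lies in none of the $\theta_s(M)$. The subalgebra $C+V_0$ has the nilpotent ideal $Q+V_0$ with nilpotent quotient, so $\Gamma_2(C+V_0)=0$. Let $a'$ be the component of $a$ in $(C+V_0)^1(y')$. Then $a'\equiv a\pmod V$, and $y',a'$ satisfy (F1). Lemma \ref{l:lift}(i) completes them to a frame of the required kind.

Now suppose that $y$ is invertible on $V_0$. An element of $V$ centralised by $C$ lies in $V_0$ and is killed by $y$, so it is zero. Hence $M$ is the only complement containing $C$. Let $\mathcal A$ be the unital associative algebra generated by $C$ on $W\oplus V^1(a)$. Choose an idempotent $e\in\mathcal A$ such that the head of $\mathcal Ae$ contains every simple $\mathcal A$-module exactly once. The quotients of $\mathcal Ae$ are precisely the $\mathcal A$-modules with multiplicity-free head, and $e$ annihilates no non-zero module. So $W=\mathcal Aw$ for some $w=ew$. Since $V^1(a)\neq0$ by hypothesis, there is also a non-zero $v=ev$ in $V^1(a)$. Put $W'=\mathcal A(w+v)$. This is a quotient of $\mathcal Ae$, so $(y,a,W')$ is a frame. It has the correct image in $B/V$, and it does not lie in $M$.
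\end{proof}

\begin{lemma}
Part \textup{(ii)} of Theorem \ref{thm:adjoin} holds in general.
\end{lemma}
\begin{proof}
The $M$-module $D/[D,D]$ is a non-zero quotient of $V$, so it is local with head $\hd V$. Let $I/[D,D]$ be its radical. Then $I$ is an ideal of $B$, and Lemma \ref{l:simplecase} applies to the image of $M$ in $B/I$ and the module $D/I$. So $B/I$ is generated by a frame whose second entry is congruent to $a$ modulo $D$. Lift this frame to $B$, and let $B'$ be the subalgebra it generates.

Then $B'+I=B$. The image of $B'\cap D$ in $D/[D,D]$ is stable under $B'+D=B$ and is not contained in the radical, so it is everything. As $D$ is nilpotent, $B'\cap D=D$, and hence $B'=B$.
\end{proof}

\section{Finding frames in solvable Lie algebras}\label{sec:frames}
The field $\k$ is still finite or algebraically closed.

\begin{theorem}\label{thm:frames}
Let $B$ be a solvable Lie algebra, $U$ a $B$-module and $h\geq1$. If $\Gamma_h(B)$ is not nil on $U$, then there is a frame in $B$ which reaches level $h$ on $U$.
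\end{theorem}

We argue by induction on $h$, and for fixed $h$ by induction on $\dim B$. We may replace $U$ by a composition factor on which $\Gamma_h(B)$ acts non-trivially. By Lemma \ref{l:lift}(ii) we may also replace $B$ by its image in $\gl(U)$. So we assume:
\begin{center}\framebox{$B\subseteq\gl(U)$, the module $U$ is simple, and $D:=\Gamma_h(B)\neq0$.}\end{center}
Then no non-zero ideal of $B$ is nil on $U$. In particular, a non-zero abelian ideal cannot be spanned by nilpotent endomorphisms of $U$. Put $R=\Gamma_{h-1}(B)$.

\begin{lemma}
Theorem \ref{thm:frames} holds when $D$ is not nilpotent.
\end{lemma}
\begin{proof}
Put $E=\Gamma_{h+1}(B)\neq0$, and let $B_0$ be a minimal subalgebra with $B_0+E=B$. Lemma \ref{l:minimal} gives $\Gamma_{h+1}(B_0)=0$, so $B_0\neq B$. Since $[D,E]=E$ and $E\neq[E,E]$, the ideal $D$ is not nil on $E/[E,E]$. But $D=\Gamma_h(B_0)+E$ and $E$ acts trivially on this module. So $\Gamma_h(B_0)$ is not nil on $B$, and hence it is not nil on $U$. Now apply induction to $B_0$.
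\end{proof}

Until the end of the proof, then:
\begin{center}\framebox{$D$ is nilpotent.}\end{center}

\begin{lemma}\label{l:chief}
There are ideals $Z\subset A$ of $B$, contained in $D$, such that
\begin{enumerate}
\item $A/Z$ is a simple $B$-module, and $R$ is nil on $Z$ but not on $A/Z$;
\item $[D,A]\subseteq Z$ and $[D,Z]=0$;
\item if $[D,A]=0$, then $Z=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0=Z_0\subseteq Z_1\subseteq Z_2$ be the start of the upper central series of $D$. These are ideals of $B$. Suppose $R$ is nil on $Z_2$. Then its image in $\gl(Z_2)$ is nilpotent, so $D=\Gamma_1(R)$ centralises $Z_2$. Thus $Z_2=Z_1$, which forces $D=Z_1$. So $R$ is nil on $D$, contradicting $[R,D]=D\neq0$.

Let $i\in\{1,2\}$ be least such that $R$ is not nil on $Z_i/Z_{i-1}$, and put $Z=Z_{i-1}$. Then $Z_i/Z$ is a module for $B/D$, which has the nilpotent ideal $R/D$. Take $A/Z$ to be a simple submodule of $(Z_i/Z)^1(R/D)$. Parts (i) and (ii) are clear, and (iii) holds because $A\not\subseteq Z_1$ when $i=2$.
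\end{proof}

We now choose a frame $(y,a,W)$, generating a subalgebra $M$ with $\Gamma_h(M)=0$, and an element $x\in\Gamma_{h-1}(M)$ which is not nilpotent on $A/Z$. If $h=1$, take any $x\in B$ which is not nilpotent on $A/Z$, together with the frame $(x,0,0)$. If $h\geq2$, then by induction some frame in $B$ reaches level $h-1$ on $A/Z$. As $D$ annihilates $A/Z$, Lemma \ref{l:trim} applies and provides $(y,a,W)$ and $x$.

In both cases $x$ lies in $R$. It is therefore nilpotent on $Z$ and, by Section \ref{sec:fitting} applied to $B/D$, invertible on $A/Z$. Thus
\[A=Z\oplus A^1(x)\]
as an $M$-module. When $h\geq2$, the element $a$ is nilpotent on no composition factor of $A^1(x)\cong A/Z$.

\begin{lemma}\label{l:uv}
There are a local $M$-submodule $V$ of $A^1(x)$ and elements $v\in V$ and $u\in D$ such that $v+[u,v]$ is not nilpotent on $U$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the union of the local $M$-submodules of $A^1(x)$; it spans $A^1(x)$. If some $v\in\Omega$ is not nilpotent on $U$, take $u=0$. So assume that all of them are nilpotent.

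If $[D,A]=0$, then Lemma \ref{l:chief}(iii) shows that $A$ is a non-zero abelian ideal spanned by $\Omega$, which is impossible. So $[D,A]$ is a non-zero ideal, and it is central in $D$. It is spanned by the elements $[u,v]$ with $u\in D$ and $v\in\Omega$, so one of these is not nilpotent on $U$. Since it commutes with the nilpotent endomorphism $v$, the sum $v+[u,v]$ is not nilpotent either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
Take $V,v,u$ as in Lemma \ref{l:uv} and put $\theta=1+\ad u$. For $b,c\in B$ we have
\[[\theta(b),\theta(c)]=\theta([b,c])+[[u,b],[u,c]].\]
The last term always lies in $[D,D]$, and by Lemma \ref{l:chief}(ii) it vanishes when $c\in A$. The same lemma shows that $A$ is a module for $\bar B=B/[D,D]$. Moreover $(\ad u)^2$ is zero on both $\bar B$ and $A$. So $\theta$ induces an automorphism of $\bar B$, and a bijection of $A$ which is compatible with this automorphism.

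Apply $\theta$ to the image of $(y,a,W)$ in $\bar B$. By Lemma \ref{l:lift}(ii), the result lifts to a frame $(y_1,a_1,W_1)$ in $B$ generating a subalgebra $M_1$ with $\Gamma_h(M_1)=0$. Choose $x_1\in\Gamma_{h-1}(M_1)$ with the same image in $\bar B$ as $\theta(x)$. Then $M_1\subseteq B^0(x_1)$, and $V_1=\theta(V)$ is a local $M_1$-submodule of $B^1(x_1)$ contained in $D$. It contains $v_1=\theta(v)$, which is not nilpotent on $U$.

If $h=1$, then $\Gamma_2(B)=0$. So $(x_1,v_1,0)$ is a frame, and it reaches level $1$ on $U$.

If $h\geq2$, then $a_1$ is not nilpotent on $\hd V_1$, because $a$ is not nilpotent on $\hd V$. Also $\la V_1\ra\subseteq D$ is nilpotent. By Theorem \ref{thm:adjoin}(ii), the subalgebra $B_1=M_1+\la V_1\ra$ is generated by a frame. Since $x_1\in\Gamma_{h-1}(B_1)$, we get $v_1\in\Gamma_h(B_1)$ from (\ref{eq:down}). So this frame reaches level $h$ on $U$.
\end{proof}

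\begin{example}
The twist by $\theta$ cannot be left out. Let $\k$ have odd characteristic $p$, let $U=\k[t]/(t^p)$, and let $B$ be spanned by the operators $x=t\partial$, $t$, $\partial$ and $1$. Then $\Gamma_1(B)$ contains $1$, yet the local $\k x$-submodules $\k t$ and $\k\partial$ of $B^1(x)$ are both nil on $U$. Taking $u=t$ and $v=\partial$ gives the frame $(t\partial-t,\,\partial-1,\,0)$, in which $\partial-1$ is invertible on $U$.
\end{example}

\section{Recognising nil ideals}\label{sec:nil}
Here the field $\k$ is arbitrary again.

\begin{theorem}\label{thm:nil}
Let $x\in L$. The ideal $\la L^1(x)\ra$ is nil on $L$ provided one of the following holds:
\begin{enumerate}
\item $\Gamma_1(M)$ is nil on $L$ for every $2$-generated subalgebra $M$ of $L$;
\item there is a subalgebra $M$ with $x\in M\subseteq L^0(x)$ such that $\la V_1,V_2\ra$ is nil on $L$ for all local $M$-submodules $V_1,V_2$ of $L^1(x)$, distinct or not.
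\end{enumerate}
\end{theorem}

\begin{lemma}
Theorem \ref{thm:nil} holds in case \textup{(i)}.
\end{lemma}
\begin{proof}
Write $P(y)$ for the characteristic polynomial of $\ad y$ on $L$. Let $y,z\in L$, and let $y_0$ be the component of $y$ in $L^0(z)$. Then $y-y_0\in\Gamma_1(\la y,z\ra)$ by (\ref{eq:down}), and so $P(y)=P(y_0)$. It follows that $P(y+w)=P(y)$ for all $w\in L^1(z)$. Hence the subspace
\[K=\sum_{z\in L}L^1(z)\]
consists of $\ad$-nilpotent elements. Since $\la L^1(x)\ra\subseteq L^1(x)+[L^1(x),L]$, it suffices to prove that $[v,L]\subseteq K$ for all $v\in L^1(x)$. Equivalently, we must show that $v\cdot\chi=0$ whenever $\chi\in L^*$ vanishes on $K$. Such a $\chi$ lies in $(L^*)^0(z)$ for every $z\in L$.

Put $M=\la x,v\ra$ and $I=\Gamma_1(M)$. The ideal $\la M^1(x)\ra$ contains $v$, so has codimension at most $1$ in $M$; with (\ref{eq:down}) this gives $I=\la M^1(x)\ra$. Let $X$ be the $M$-submodule of $L^*$ generated by $\chi$, and let $\bar\chi$ be the image of $\chi$ in $\bar X=X/I(IX)$. The product of any two elements of $I$ acts as zero on $\bar X$. So for $u\in M^1(x)$, the operator $1+u$ on $\bar X$ has inverse $1-u$, and
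\[(1+u)\,x\,(1-u)=x+[u,x].\]
As $\bar\chi\in\bar X^0(x+[u,x])$, we deduce that $(1-u)\bar\chi\in\bar X^0(x)$. But also $\bar\chi\in\bar X^0(x)$, and so $u\bar\chi\in\bar X^0(x)$. By (\ref{eq:fit}) this forces $u\bar\chi=0$.

The subspace of $\bar X$ annihilated by $M^1(x)$ is stable under $x$ and $v$, and we have just seen that it contains $\bar\chi$. It is therefore all of $\bar X$, which means that $IX=I(IX)$. Since $I$ is nil on $L^*$, we conclude that $IX=0$. In particular $v\cdot\chi=0$.
\end{proof}

For case (ii) we adapt the normaliser argument behind Jacobson's theorem on weakly closed sets \cite[Ch.~II]{Jac62}.

\begin{lemma}
Theorem \ref{thm:nil} holds in case \textup{(ii)}.
\end{lemma}
\begin{proof}
All Fitting components are taken with respect to $x$, which we drop from the notation. Let $D$ be maximal among the subalgebras which are nil on $L$ and normalised by $M$, and suppose for a contradiction that $L^1\not\subseteq D$. It is enough to find an $M$-submodule $N\not\subseteq D$ which normalises $D$ and generates a subalgebra that is nil on $L$. For then $D+\la N\ra$ contradicts the choice of $D$.

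Let $X$ be minimal among the $(M+D)$-submodules of $L$ with $D\subseteq X$ and $X^1\not\subseteq D$. Since $D$ is nil on $X/D$, the submodule $Y=D+[D,X]$ is smaller than $X$, and so $Y^1\subseteq D$. Choose a local $M$-submodule $V_2$ of $X^1$ which is not contained in $D$. Then
\begin{equation}\label{eq:D0}[D^0,V_2]\subseteq Y^1\subseteq D.\end{equation}
Put $J=\{d\in D^1\mid[d,V_2]\subseteq D\}$. If $J=D^1$, we can take $N=V_2$.

Otherwise, (\ref{eq:D0}) and the Jacobi identity show that $J$ is a proper $(M+D^0)$-submodule of $D^1$. The elements of $D^1/J$ annihilated by $D^0$ form an $M$-submodule, which is non-zero by Engel's theorem. So there is a local $M$-submodule $V_1$ of $D^1$ with $V_1\not\subseteq J$ and $[D^0,V_1]\subseteq J$. Put $N=[V_1,V_2]$. This is an $M$-submodule of $Y$ which is not contained in $D$, and it lies in $\la V_1,V_2\ra$, which is nil on $L$. Finally,
\begin{align*}
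[D^0,N]&\subseteq[[D^0,V_1],V_2]+[V_1,[D^0,V_2]]\subseteq[J,V_2]+[D,D]\subseteq D,\\
[D^1,N]&\subseteq[D^1,Y^0]+[D^1,Y^1]\subseteq Y^1+[D,D]\subseteq D,
\end{align*}
so $N$ normalises $D$.
\end{proof}

\section{Main theorems}\label{sec:main}
Let $L$ be a finite-dimensional Lie algebra over an arbitrary field $\k$.

\begin{theorem}\label{thm:thompson}
The Lie algebra $L$ is solvable if and only if $\la a,b\ra$ is solvable for all $a,b\in L$.
\end{theorem}

\begin{theorem}\label{thm:length}
There are $a,b\in L$ such that $\la a,b\ra$ has the same nilpotent length as $L$.
\end{theorem}

We first make the usual reduction by Zariski density, as in \cite[\S2]{GKPS06}.

\begin{lemma}
It suffices to prove Theorems \ref{thm:thompson} and \ref{thm:length} when $\k$ is finite or algebraically closed.
\end{lemma}
\begin{proof}
Together the theorems say, for each $h$, that $n(L)\leq h$ whenever $n(\la a,b\ra)\leq h$ for all $a,b\in L$. Suppose $\k$ is infinite. Let $F_0$ be the free Lie algebra on two generators, and let $F_{i+1}$ be term number $\dim L+1$ of the lower central series of $F_i$. Evaluation at $(a,b)$ maps $F_h$ onto $\Gamma_h(\la a,b\ra)$. So the hypothesis says that each element of $F_h$ induces the zero polynomial map $L\times L\to L$. As $\k$ is infinite, the same is true of $L\otimes\bar\k$. Since $n(L\otimes\bar\k)=n(L)$, the result over $\bar\k$ implies the result over $\k$.
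\end{proof}

For the two proofs we may therefore use Sections \ref{sec:adjoin} and \ref{sec:frames}, under the assumption:
\begin{center}\framebox{$\k$ is finite or algebraically closed.}\end{center}

\begin{proof}[Proof of Theorem \ref{thm:thompson}]
Suppose that all $2$-generated subalgebras of $L$ are solvable but $L$ is not, with $\dim L$ as small as possible. The hypothesis passes to ideals and quotients, so $L$ is simple. Hence no non-zero ideal of $L$ is nil on $L$. By Engel's theorem, some element of $L$ is not $\ad$-nilpotent. So there is a greatest $h\geq0$ such that $\Gamma_h(B)$ fails to be nil on $L$ for some solvable subalgebra $B$. Thus
\begin{equation}\label{eq:max}\Gamma_{h+1}(B)\text{ is nil on $L$ for every solvable subalgebra $B$ of $L$.}\end{equation}
If $h=0$, we get a contradiction by applying Theorem \ref{thm:nil}(i) to any $x$ with $L^1(x)\neq0$.

So $h\geq1$. By Theorem \ref{thm:frames}, some solvable subalgebra contains a frame which reaches level $h$ on $L$. In view of (\ref{eq:max}), Lemma \ref{l:trim} gives a frame $(y,a,W)$, generating $M$ say, and $x\in\Gamma_h(M)$ with the following properties: $M\subseteq L^0(x)$, the space $L^1(x)$ is non-zero, and $a$ is nilpotent on none of its $M$-composition factors. We will check the hypothesis of Theorem \ref{thm:nil}(ii), which is again a contradiction. Let $V_1,V_2$ be local $M$-submodules of $L^1(x)$.

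Put $D_1=\la V_1\ra$ and $B_1=M+D_1$. By Theorem \ref{thm:adjoin}(i), the subalgebra $B_1$ is $2$-generated, and so it is solvable. As $x\in\Gamma_h(B_1)$, we have $D_1\subseteq\Gamma_{h+1}(B_1)$ by (\ref{eq:down}). Hence $D_1$ is nil on $L$ by (\ref{eq:max}), and in particular it is nilpotent. Theorem \ref{thm:adjoin}(ii) now shows that $B_1$ is generated by a frame $(y_1,a_1,W_1)$ with $a_1\equiv a\pmod{D_1}$.

Let $V$ be the $B_1$-submodule of $L$ generated by $V_2$, so that $V=V_2+[D_1,V]$. The ideal $D_1$ of $B_1$ is nil on $V$, so it annihilates $\hd V$. Therefore $\hd V$ is a non-zero semisimple quotient of the $M$-module $V_2$. It follows that $V$ is local, and that $a_1$ acts on $\hd V$ as $a$ acts on $\hd V_2$. So we may apply Theorem \ref{thm:adjoin}(i) a second time, to the frame $(y_1,a_1,W_1)$ and the module $V$. It shows that $B_2=B_1+\la V\ra$ is $2$-generated, hence solvable. By (\ref{eq:down}), both $V_1$ and $V_2$ lie in $\Gamma_{h+1}(B_2)$. So $\la V_1,V_2\ra$ is nil on $L$ by (\ref{eq:max}), as required.
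\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By Theorem \ref{thm:thompson} we may assume that $L$ is solvable. The result is clear if $n(L)\leq1$. If $n(L)=2$, then Engel's theorem gives $x\in L$ and $0\neq v\in L^1(x)$, and $\la x,v\ra$ is not nilpotent.

So let $n(L)=h+2$ with $h\geq1$. Then $\Gamma_{h+1}(L)$ is nil on $L$ and $\Gamma_h(L)$ is not. Apply Theorem \ref{thm:frames} and Lemma \ref{l:trim} to the adjoint module, obtaining a subalgebra $M$ and an element $x\in\Gamma_h(M)$. Let $V$ be a local $M$-submodule of $L^1(x)$. Then $B=M+\la V\ra$ is $2$-generated by Theorem \ref{thm:adjoin}(i), and $0\neq V\subseteq\Gamma_{h+1}(B)$ by (\ref{eq:down}). Hence $n(B)=h+2$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\k$ be any field.
\begin{enumerate}
\item If $L$ is not solvable but all its proper subalgebras are, then $L$ is $2$-generated. In particular, \textup{($\star$)} holds.
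\item If $L$ is solvable and all its proper subalgebras have smaller nilpotent length, then $L$ is $2$-generated.
\item A finite Lie ring is solvable if and only if all its $2$-generated subrings are solvable.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (i) and (ii) are immediate from Theorems \ref{thm:thompson} and \ref{thm:length}. A counterexample of least order to (iii) is a simple Lie ring. It is therefore annihilated by a prime $p$, and Theorem \ref{thm:thompson} applies with $\k=\mathbb F_p$.
\end{proof}

\begin{remark}
It is shown in \cite[\S3]{BTV07} that a solvable Lie algebra over any field is supersolvable if all its $2$-generated subalgebras are, and likewise for the property of having nilpotent derived subalgebra. By Theorem \ref{thm:thompson}, the assumption of solvability can be dropped from both statements.
\end{remark}

\end{document}
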